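\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{theoremA}{Theorem}
\renewcommand*{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bD}{\overline{\Delta}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\e}{\varepsilon}
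\newcommand{\vp}{\varphi}
\newcommand{\vr}{\varrho}

\begin{document}

\title[Riesz transforms under critical integral Ricci bounds]{Riesz transforms and Calder\'on--Zygmund inequalities under critical integral Ricci bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\vr$ be the negative part of the Ricci curvature of a complete manifold. We show that a scale invariant bound, of arbitrary size, on the $L^{p/2}$ averages of $\vr$ implies the $L^p$ gradient estimate and the boundedness of the Riesz transform on $L^r$ for $2\le r<p$. If the averages are taken against the heat kernel and $p\ge 3$, no other hypothesis on the manifold is needed. If they are taken on balls, every $p>2$ is allowed, provided that volume doubling and the usual heat kernel upper bound hold. The range of exponents in the conclusions is sharp. For $p>4$ we also obtain the $L^r$ Calder\'on--Zygmund inequality for $1<r\le2$. The results apply to manifolds with positive injectivity radius and $\vr$ in weak $L^{n/2}$, and to stable minimal hypersurfaces with Euclidean volume growth.
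\end{abstract}

\maketitle

\section{Introduction}

This paper studies how much negative Ricci curvature is compatible with first and second order $L^p$ estimates for the Poisson equation. Our answer, stated in Section~\ref{s:main}, is that a scale invariant integral bound suffices, and that the bound need not be small.

\smallskip
In $\rr^n$ the Riesz transform $\nabla(-\Delta)^{-1/2}$ is bounded on $L^p$ for $1<p<\infty$, and test functions satisfy the gradient estimate and the Calder\'on--Zygmund inequality
\[
\|\nabla v\|_p^2\le C\,\|v\|_p\,\|\Delta v\|_p,\qquad \|\nabla^2v\|_p\le C\,\|\Delta v\|_p .
\]
For $1<p\le2$, the first order statements are now known on every complete manifold. This was the Coulhon--Duong conjecture, proved by Chen, Jiang, Li and Li \cite{CJLL} with the obstacle method of Ouyang, Spector and Stockdale \cite{OSS}. For $p>2$ the geometry matters. Bakry \cite{B} proved that the Riesz transform is bounded when $\ric\ge0$, and that its local version $\nabla(\tau-\Delta)^{-1/2}$, $\tau>0$, is bounded when $\ric$ is bounded from below. On the connected sum $\rr^n\sharp\rr^n$, $n\geq3$, the Riesz transform is bounded exactly for $1<p<n$ \cite{CD,CCH}.

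\smallskip
Our starting point is the work of Marini, Meda, Pigola and Veronelli \cite{MMPV}. They showed that for $p>2$ even the local gradient estimate may fail on a complete manifold. They also proved that it holds if $p>n$ and the $L^{p/2}$ averages on unit balls of the Ricci curvature below a fixed level are small. Let $\vr$ be the negative part of the lowest eigenvalue of $\ric$. Their hypothesis controls, for $R\le1$, the dimensionless quantity
\begin{equation}\label{f:morrey}
R^2\Big(\fint_{B_R(x)}\vr^{p/2}\Big)^{2/p},
\end{equation}
and forces it to decay like a power of $R$ as $R\to0$. Similarly, the integral conditions used for the Riesz transform by Coulhon and Zhang \cite{CZ}, Devyver \cite{De}, and Chen, Magniez and Ouhabaz \cite{CMO} make the contributions of the different scales summable. They also come with volume and heat kernel hypotheses. The critical situation is that in which \eqref{f:morrey} is merely bounded, so that each scale may carry a large amount of negative curvature. An important case of it, pointwise quadratic decay of $\vr$ on a doubling manifold with Gaussian heat kernel bounds, was treated by Carron \cite{Ca} and Jiang \cite{J}.

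\smallskip
We treat the critical situation in general, and prove the following.
\begin{enumerate}
\item Suppose that the analogue of \eqref{f:morrey} with heat kernel averages is bounded for some $p>3-1/(n+1)$. Then the $L^p$ gradient estimate holds and the Riesz transform is bounded on $L^r$ for $2\le r<p$. We assume no volume doubling, no heat kernel estimate and no injectivity radius bound.
\item Under volume doubling and the on-diagonal heat kernel upper bound, the same conclusions follow from the boundedness of \eqref{f:morrey} for any $p>2$.
\item In either setting, if $p>4$, the $L^r$ Calder\'on--Zygmund inequality holds for $1<r\le2$.
\end{enumerate}
Each statement has a local and a global form. The local form of (2) removes both the smallness and the restriction $p>n$ from \cite[Theorem A]{MMPV}, and adds the boundedness of the Riesz transform to its conclusion. Statement (3) extends the theorem of Cao, Cheng and Thalmaier \cite{CCT}, who assume a pointwise lower bound. We do not know whether (1) holds for every $p>2$. A very recent preprint of He \cite{He} obtains, by a different method, bounds for the Riesz transform in a range which is sharp on $\rr^n\sharp\rr^n$. It may overlap with some consequences of our theorems, such as Corollary~\ref{c:sob}, and we claim no priority for those.

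\smallskip
The paper is organised as follows. Section~\ref{s:main} contains the statements. In Section~\ref{s:red} we reduce the first order inequalities to estimates for Poisson integrals. Section~\ref{s:heat} proves (1). There the cut-off functions on balls are replaced by harmonic majorants, which is why doubling is not needed. Section~\ref{s:balls} proves (2). For $p$ close to $2$ we apply the Bochner formula to a family of nonlinear approximations of a harmonic function, and not to the function itself. Examples and counterexamples are in Section~\ref{s:ex}, and (3) is proved in Section~\ref{s:CZ}.

\section{Assumptions and main results}\label{s:main}

Throughout, $M$ is a connected, complete, noncompact Riemannian manifold without boundary, of dimension $n\ge2$, with Riemannian measure $\mu$. We fix $\tau\ge0$ and put
\[
L=\tau-\Delta,\qquad \vr=(\min\ric)_-,\qquad p_n=3-\frac1{n+1}.
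\]
The case $\tau>0$ gives local statements and the case $\tau=0$ global ones. Positive constants $c$, $C$ may change from line to line. They depend only on $n$, on the exponents, and on the bounds in the hypotheses. The first order inequalities under study are
\begin{align}
\|\nabla v\|_p^2&\le C\,\|v\|_p\,\|Lv\|_p &&\forall v\in C_c^\infty(M),\tag{GE$(p)$}\label{GE}\\
\|\nabla L^{-1/2}f\|_r&\le C\,\|f\|_r &&\forall f\in L^2(M)\cap L^r(M).\tag{R$(r)$}\label{R}
\end{align}

\begin{definition}
For $p>2$ and $0<R_0\le\infty$, set
\[
\fm(p,\tau)=\sup_{x\in M,\ t>0}t\,\big(e^{-tL}\vr^{p/2}(x)\big)^{2/p},\qquad
\fk(p,R_0)=\sup_{x\in M,\ R<R_0}R^2\Big(\fint_{B_R(x)}\vr^{p/2}\Big)^{2/p}.
\]
Let $h_t$ be the kernel of $e^{t\Delta}$. We say that $M$ satisfies $(DU)$ up to the scale $R_0$ if
\[
\mu(B_{2R}(x))\le C\mu(B_R(x))\quad\text{and}\quad h_{R^2}(x,x)\le C/\mu(B_R(x))\qquad\forall x\in M,\ \forall R<R_0 .
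\]
\end{definition}

For $\tau>0$, the semigroup property shows that the finiteness of $\fm(p,\tau)$ is a condition on $t\le1$ only, and does not depend on $\tau$. It holds for all $p$ if $\ric$ is bounded from below.

\begin{theoremA}\label{t:heat}
Suppose that $p>p_n$ and $\fm(p,\tau)<\infty$. Then \eqref{GE} holds, and \eqref{R} holds for every $r\in[2,p)$.
\end{theoremA}

\begin{theoremA}\label{t:balls}
Suppose that $p>2$, that $M$ satisfies $(DU)$ up to the scale $R_0\in(0,\infty]$, and that $\fk(p,R_0)<\infty$. Then the conclusions of Theorem~\ref{t:heat} hold with $\tau=R_0^{-2}$.
\end{theoremA}

Together with \cite{CJLL}, both theorems give \eqref{R} for $1<r<p$.

\begin{remark}\label{r:compare}
In the notation of \cite{MMPV}, $\fk(p,R_0)=\sup_{R<R_0}k(p/2,R,0)$. The hypotheses of \cite[Theorem A]{MMPV} imply those of Theorem~\ref{t:balls} for some finite $R_0$; see \cite[Section 3]{MMPV} and \cite{DWZ}.

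Condition $(DU)$ implies the Gaussian upper bound for $h_t$ at the corresponding times \cite[Chapter 15]{Gr}. Covering $M$ by balls of radius $\sqrt t$, one sees that the hypotheses of Theorem~\ref{t:balls} imply $\fm(p,R_0^{-2})<\infty$. Thus Theorem~\ref{t:balls} adds the range $2<p\le p_n$ to Theorem~\ref{t:heat}.
\end{remark}

Theorem~\ref{t:balls} rests on an integral gradient estimate for harmonic functions which involves no geometric assumption.

\begin{theoremA}\label{t:local}
Let $p>2$, and let $u$ be a harmonic function with $|u|\le1$ on a Riemannian manifold, not necessarily complete. Then, for every nonnegative $\zeta\in C_c^\infty$,
\[
\int\zeta^p|\nabla u|^p\le C(p)\int\big(|\nabla\zeta|^p+\zeta^p\vr^{p/2}\big).
\]
\end{theoremA}

Our second order result is the following.

\begin{theoremA}\label{t:CZ}
Suppose that $\fm(p,\tau)<\infty$ for some $p>4$. Then, for $1<r\le2$,
\begin{equation}\tag{CZ$(r)$}\label{CZ}
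\|\nabla^2v\|_r\le C\,\|Lv\|_r\qquad\forall v\in C_c^\infty(M).
\end{equation}
\end{theoremA}

Proposition~\ref{p:sharp} shows that the exponents in the conclusions of Theorems~\ref{t:heat} and~\ref{t:balls} cannot be improved, and that $p=4$ is not allowed in Theorem~\ref{t:CZ}. We record two applications.

\begin{corollaryA}\label{c:sob}
Let $\nu\ge3$. Suppose that $\|e^{-tL}\|_{1\to\infty}\le Ct^{-\nu/2}$ for all $t>0$, and that $(\vr-K\tau)_+\in L^{\nu/2,\infty}(M)$ for some $K\ge0$. Then \eqref{R} holds for $2\le r<\nu$. If $\nu>4$, then \eqref{CZ} holds for $1<r\le2$. The first hypothesis is satisfied with $\nu=n$ if $n\ge3$, $\tau>0$ and $M$ has positive injectivity radius.
\end{corollaryA}

\begin{corollaryA}\label{c:min}
Let $M\to\rr^{n+1}$ be a two-sided stable minimal immersion with $\mu(B_R(x))\le CR^n$ for all $x$ and $R$. Then, with $\tau=0$, \eqref{R} holds for $2\le r<4+\sqrt{8/n}$ and \eqref{CZ} holds for $1<r\le2$.
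\end{corollaryA}

\section{From Poisson integrals to Riesz transforms}\label{s:red}

No curvature assumption is made in this section. Let $P_y=e^{-y\sqrt L}$. By the subordination formula
\begin{equation}\label{f:sub}
P_y=\frac{y}{\sqrt{4\pi}}\int_0^\infty t^{-3/2}e^{-y^2/4t}\,e^{-tL}\,dt,
\end{equation}
$P_y$ is a symmetric sub-Markovian semigroup, and $(y\sqrt L)^kP_y$ is bounded on every $L^r$, $1\le r\le\infty$, uniformly in $y$, for each integer $k\geq0$. We write $D$ and $\bD=\Delta+\partial_y^2$ for the gradient and the Laplacian of $N=M\times(0,\infty)$. Data $f$ are real, nonzero, and in $L^1\cap L^\infty$. We put
\[
u(\cdot,y)=P_yf,\qquad G=\big(|Du|^2+\tau u^2\big)^{1/2},
\]
so that $\bD u=\tau u$ and $\|G(\cdot,y)\|_2^2=2\|\sqrt LP_yf\|_2^2$. Finally, $H=\nabla^*\nabla$ is the connection Laplacian on vector fields, and $Q_t=t\sqrt H\,e^{-t\sqrt H}$.

The first lemma turns an estimate at a single scale into a summable one.

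\begin{lemma}\label{l:tail}
Let $2\le r<\infty$ and $\kappa\ge0$. Let $\cN:W^{1,2}(M)\to[0,\infty]$ be a seminorm which is lower semicontinuous with respect to $\|\sqrt L\,\cdot\|_2$. Suppose that
\[
\int_Y^{3Y}\cN(P_yf)\,dy\le CY^{-\kappa}\|f\|_r\qquad\forall f,\ \forall Y>0 .
\]
Then for each $f$ there is a sequence $(b_i)_{i\in\zz}$ with $\|b\|_{\ell^r}\le C\|f\|_r$ such that $y^{1+\kappa}\cN(P_yf)\le b_i$ for $y\in[2^i,2^{i+1}]$.
\end{lemma}

\begin{proof}
Let $f_j=2^j\sqrt LP_{2^j}f$. Interpolation between $L^2$ and $L^\infty$ gives $\sum_j\|f_j\|_r^r\le C\|f\|_r^r$. We have $P_yf=\int_y^\infty\sqrt LP_zf\,dz$ with respect to $\|\sqrt L\,\cdot\|_2$. For $z\in[2^{j+1},2^{j+2}]$ the integrand is $2^{-j}P_{z-2^j}f_j$, and $z-2^j\in[2^j,3\cdot2^j]$. Hence, for $y\in[2^i,2^{i+1}]$,
\[
y^{1+\kappa}\cN(P_yf)\le C\sum_{j\ge i-1}2^{i-j}\|f_j\|_r=:b_i .\qedhere
\]
\end{proof}

Given $s\ge1$ and $\vp\in L^1\cap L^\infty$ with $\vp\ge|f|$, define on $N$
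\begin{equation}\label{f:F}
F=(P_y\vp^s)^{1/s},\qquad q=G/F,\qquad \ell=|D\log F| .
\end{equation}
Then $F$ is smooth and positive, and $|u|\le F$. For $r\ge s$ we have $F^r\le P_y\vp^r$, and so $\|F(\cdot,y)\|_r\le\|\vp\|_r$. From $\bD F^s=\tau F^s$ and $\bD u^2=2G^2$ we get, for every real $\gamma$,
\begin{equation}\label{f:id}
\begin{gathered}
\bD F^\gamma=F^\gamma\big(\gamma\tau/s+\gamma(\gamma-s)\ell^2\big),\\
\bD(u^2F^{\gamma-2})\ge F^\gamma\big(q^2-C\ell^2-C\tau\big),\qquad |D(u^2F^{\gamma-2})|\le CF^\gamma(q+\ell).
\end{gathered}
\end{equation}

The next estimates are versions of classical inequalities of Stein and Meyer; see \cite{St,B}. We include the short proof.

\begin{lemma}\label{l:LP}
The following hold.
\begin{enumerate}
\item[(i)] If $r\ge2$ and $s<r$, then $\int_Ny\,F^{r-2}(G^2+|DF|^2)\le C\|\vp\|_r^r$.
\item[(ii)] If $r>2$, then $\big\|\int_0^\infty y\,P_y\big(G(\cdot,y)^2\big)\,dy\big\|_{r/2}\le C\|f\|_r^2$.
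\item[(iii)] If $1<a<2$, then $\big\|\big(\int_0^\infty|Q_t\omega|^2\,dt/t\big)^{1/2}\big\|_a\le C\|\omega\|_a$ for all vector fields $\omega\in C_c^\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $B>0$ is smooth on $N$ and $\bD B\ge J+c|DB|^2/B$ with $J\ge0$. Test this inequality with $\chi(y)\zeta(x)^2$, where $\chi=(\min(y-\delta,1/\delta-y))_+$ and $\zeta$ is a compactly supported Lipschitz function on $M$. This gives
\begin{equation}\label{f:green}
\int_N\chi\zeta^2J\le4\sup_y\int_M\zeta^2B+C\int_N\chi|\nabla\zeta|^2B .
\end{equation}
Letting $\zeta\uparrow1$ with $\|\nabla\zeta\|_\infty\to0$, and then $\delta\to0$, we obtain $\int_NyJ\le4\sup_y\int_MB$.

(i) By \eqref{f:id}, this applies to $B=AF^r+u^2F^{r-2}$ with $A$ large and $J=\frac12F^r(q^2+\ell^2)$.

(ii) Let $0\le w\in C_c(M)$ and $\|f\|_r=\|w\|_{r/(r-2)}=1$. Take $\vp=|f|+w^{1/(r-2)}$ and $s=\max(1,r-2)$. Then $P_yw\le F^{r-2}$, so (i) gives $\int_NyG^2P_yw\le C$.

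(iii) The field $\Omega=e^{-y\sqrt H}\omega$ satisfies $\bD|\Omega|^2=2|D\Omega|^2$. Use \eqref{f:green} with $B=(|\Omega|^2+\e)^{a/2}$ and $J=c(|\Omega|^2+\e)^{a/2-1}|D\Omega|^2$, letting $\e\to0$ first. With $\Omega^*=\sup_y|\Omega|$ and $g^2=\int_0^\infty|Q_t\omega|^2dt/t$, we find $\int_M(\Omega^*)^{a-2}g^2\le C\|\Omega^*\|_a^a$. H\"older's inequality gives $\|g\|_a\le C\|\Omega^*\|_a$. Finally $|\Omega|\le e^{-y\sqrt{-\Delta}}|\omega|$ by semigroup domination \cite{Gu}, so $\|\Omega^*\|_a\le C\|\omega\|_a$ by the maximal theorem \cite{St}.
\end{proof}

We shall verify the following three properties, for all $f$ and all $Y>0$:
\begin{align}
\int_Y^{3Y}\|\nabla P_yf\|_p\,dy&\le C\|f\|_p,\label{G}\\
\int_Y^{3Y}\|H^{\delta/2}\nabla P_yf\|_2\,dy&\le CY^{-\delta}\|f\|_2\quad\text{for some fixed }\delta\in(0,1),\label{H}\\
\Big\|\Big(\int_0^\infty y\,|\nabla P_yf|^2dy\Big)^{1/2}\Big\|_r&\le C\|f\|_r.\label{S}
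\end{align}
The interpolation scheme in the next proof is that of Duoandikoetxea and Rubio de Francia \cite{DR}.

\begin{proposition}\label{p:red}
Property \eqref{G} implies \eqref{GE}. If \eqref{H} holds, and \eqref{S} holds for some $r>2$, then $\nabla L^{-1/2}$ is bounded on $L^a$ for $2\le a<r$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:tail}, \eqref{G} gives $\|\nabla P_y\|_{p\to p}\le C/y$. For $v\in C_c^\infty(M)$ the spectral theorem gives
\begin{equation}\label{f:repr}
\nabla v=\int_0^\infty y\,\nabla P_yLv\,dy .
\end{equation}
Hence $\|\nabla v\|_p\le C\int_0^\infty\min(\|Lv\|_p,\,y^{-2}\|v\|_p)\,dy$, which is \eqref{GE}.

Next, let $I\subset(0,\infty)$ be a compact interval and put $T_\e f=\int_IQ_{\e y}\nabla P_yf\,dy$ for $\e>0$. Gradients of functions in $W^{1,2}$ are orthogonal to $\ker H$, because parallel fields are divergence free. Therefore
\begin{equation}\label{f:T}
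\int_I\nabla P_yf\,dy=\int_0^\infty T_\e f\,\frac{d\e}{\e},\qquad
\langle T_\e f,\omega\rangle=\int_I\langle y\nabla P_yf,Q_{\e y}\omega\rangle\,\frac{dy}y .
\end{equation}
By \eqref{S} and Lemma~\ref{l:LP}(iii), $\|T_\e\|_{r\to r}\le C$.

For $\e\le1$ we move $H^{\delta/2}$ across the scalar product. By \eqref{H}, Lemma~\ref{l:tail} and the spectral theorem,
\[
|\langle T_\e f,\omega\rangle|\le\e^\delta\int_Iy^{1+\delta}\|H^{\delta/2}\nabla P_yf\|_2\,\big\|(\e y\sqrt H)^{1-\delta}e^{-\e y\sqrt H}\omega\big\|_2\frac{dy}y\le C\e^\delta\|f\|_2\|\omega\|_2 .
\]
For $\e\ge1$, note that $|\langle\nabla v,\omega\rangle|$ is bounded both by $\|L^{1/2}v\|_2\|\omega\|_2$ and by $\sqrt n\,\|v\|_2\|H^{1/2}\omega\|_2$. By interpolation it is bounded by $C\|L^{1/4}v\|_2\|H^{1/4}\omega\|_2$. Inserting this in \eqref{f:T} and using the spectral theorem, we get $\|T_\e\|_{2\to2}\le C\e^{-1/2}$.

The Riesz--Thorin theorem now gives $\int_0^\infty\|T_\e\|_{a\to a}\,d\e/\e\le C$ for $2\le a<r$, uniformly in $I$. As $I\uparrow(0,\infty)$, the integral $\int_I\nabla P_yf\,dy$ tends to $\nabla L^{-1/2}f$ in $L^2$. The claim follows.
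\end{proof}

Property \eqref{H} will come from an approximation statement.

\begin{lemma}\label{l:approx}
Fix $Y>0$ and $\vartheta>0$. Suppose that for each $\Lambda=8^j\ge1$ there are vector fields $\alpha(\cdot,y)$ on $M$ with
\begin{equation}\label{A}
\fint_Y^{3Y}\Big(\Lambda^{2\vartheta}Y^2\|\nabla P_yf-\alpha\|_2^2+\Lambda^{-2}Y^4\|\nabla\alpha\|_2^2\Big)dy\le C\|f\|_2^2 .
\end{equation}
Then \eqref{H} holds for this $Y$ and any $\delta<\vartheta/(1+\vartheta)$.
\end{lemma}

\begin{proof}
By completeness, $\|\sqrt H\alpha\|_2=\|\nabla\alpha\|_2$. Let $\Pi_\lambda$ be the spectral projection of $Y\sqrt H$ on $(\lambda,\infty)$, where $\lambda\ge1$. Choosing $\Lambda$ comparable to $\lambda^{1/(1+\vartheta)}$, we get
\[
\fint_Y^{3Y}Y^2\|\Pi_\lambda\nabla P_yf\|_2^2\,dy\le C(\Lambda^{-2\vartheta}+\Lambda^2\lambda^{-2})\|f\|_2^2\le C\lambda^{-2\vartheta/(1+\vartheta)}\|f\|_2^2 .
\]
Multiply by $\lambda^{2\delta}$ and sum over dyadic $\lambda$. On the rest of the spectrum use $y\|\nabla P_yf\|_2\le\|f\|_2$.
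\end{proof}

\section{Gradient estimates and Riesz transforms: heat kernel averages}\label{s:heat}

In this section we prove Theorem~\ref{t:heat}. Assume that $p>p_n$ and $\fm(p,\tau)<\infty$, and set $W=(\vr+\tau)^{1/2}$. Since $e^{-tL}1\le e^{-\tau t}$, we have $e^{-tL}W^p\le Ct^{-p/2}$. By \eqref{f:sub} and Jensen's inequality,
\begin{equation}\label{f:W}
P_yW^\sigma\le Cy^{-\sigma}\qquad\text{for }0<\sigma\le p .
\end{equation}
We begin with a Carleson embedding that needs no doubling. It uses a Bellman function in the manner of Nazarov and Treil \cite{NT}.

\begin{lemma}\label{l:carl}
If $0<\sigma\le p$, $1<a<\infty$ and $w\ge0$, then $\int_Ny^{\sigma-1}W^\sigma(P_yw)^a\le C\|w\|_a^a$.
\end{lemma}

\begin{proof}
Fix $y_0\in[1,2]$ and put $y_j=2^jy_0$, $w_j=P_{y_j}w$ and $m_j=y_j^\sigma P_{y_j}W^\sigma$. Then $m_j\le C$, $w_{j+1}=P_{y_j}w_j$ and $P_{y_j}m_j=2^{-\sigma}m_{j+1}$. By H\"older's inequality for $P_{y_j}$,
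\[
w_{j+1}^a\,(1+2^{-\sigma}m_{j+1})^{1-a}\le P_{y_j}\big(w_j^a(1+m_j)^{1-a}\big).
\]
Let $I_j=\int_Mw_j^a(1+m_j)^{1-a}\le\|w\|_a^a$. Integrating the last inequality gives $I_j-I_{j+1}\ge c\int_Mm_{j+1}w_{j+1}^a$. Hence $\sum_j\int_Mm_jw_j^a\le C\|w\|_a^a$. Since $w_{j+1}^a\le P_{y_j}w_j^a$, we also have $\int_M(y_jW)^\sigma w_{j+1}^a\le\int_Mm_jw_j^a$. Sum over $j$ and integrate over $y_0$.
\end{proof}

Let $S^2=|D^2u|^2+2\tau|Du|^2+\tau^2u^2$. The function $u\,e^{i\sqrt\tau\xi}$ is harmonic on the $(n+2)$ dimensional manifold $N\times\rr_\xi$, and $G$ and $S$ are the norms of its gradient and Hessian. The Bochner formula and the refined Kato inequality give
\[
\tfrac12\bD G^2\ge S^2-\vr G^2,\qquad|DG|^2\le\tfrac{n+1}{n+2}S^2 .
\]
Put $G_\e=(G^2+\e)^{1/2}$. Since $\bD G_\e^\beta=\beta G_\e^{\beta-2}\big(\frac12\bD G^2+(\beta-2)|DG_\e|^2\big)$, we obtain
\begin{equation}\label{f:kato}
\bD G_\e^\beta\ge c\,G_\e^{\beta-2}S^2-\beta\vr\,G_\e^\beta\qquad\text{for }\beta>\frac n{n+1}=p_n-2 .
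\end{equation}
The main estimate pairs this subsolution with a supersolution built from $F$.

\begin{proposition}\label{p:single}
Let $p_n<m\le p$, $r\ge2$, and $\gamma=r-m+2$. Suppose that $0<\gamma<s\le r$ and $s\ge1$. Define $F$ and $q$ by \eqref{f:F} with $\vp=|f|$. Then, for all $Y>0$,
\[
\fint_Y^{3Y}\int_{\{G>0\}}Y^m\big(F^rq^m+F^{r-2}q^{m-4}S^2\big)\,d\mu\,dy\le C\|f\|_r^r .
\]
\end{proposition}

\begin{proof}
Let $\psi=F^\gamma-\e_0u^2F^{\gamma-2}$. Since $0<\gamma<s$, \eqref{f:id} shows that for small $\e_0>0$
\[
\tfrac12F^\gamma\le\psi\le F^\gamma,\qquad-\bD\psi\ge c\,\frac{|D\psi|^2}\psi+(cq^2-C\tau)\psi .
\]
By \eqref{f:kato}, $Z=G_\e^{m-2}$ satisfies $\bD Z\ge c\,G_\e^{m-4}S^2+c|DZ|^2/Z-C\vr Z$. For a compactly supported Lipschitz function $\eta$ on $N$,
\[
\int_N\eta^2(\psi\bD Z-Z\bD\psi)=-2\int_N\eta\,\langle D\eta,\psi DZ-ZD\psi\rangle .
\]
The terms $\psi|DZ|^2/Z$ and $Z|D\psi|^2/\psi$ on the left absorb the right hand side, up to $C\int\psi Z|D\eta|^2$. Let $\e\to0$, and write $\Theta=F^rq^m+F^{r-2}q^{m-4}S^2$ on $\{G>0\}$ and $\Theta=0$ elsewhere. Since $F^\gamma G^{m-2}=F^rq^{m-2}$, we get
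\[
\int_N\eta^2\Theta\le C\int_NF^rq^{m-2}\big(\eta^2W^2+|D\eta|^2\big).
\]
Take $\eta=\zeta^{m/2}$ and use Young's inequality to obtain
\[
\int_N\zeta^m\Theta\le C\int_NF^r\big(\zeta^mW^m+|D\zeta|^m\big).
\]
Now $F^r\le P_y|f|^r$. By the symmetry of $P_y$ and \eqref{f:W},
\begin{equation}\label{f:FW}
\int_MF^rW^\sigma\,d\mu\le Cy^{-\sigma}\|f\|_r^r\qquad\text{for }0\le\sigma\le p .
\end{equation}
Choose $\zeta=\zeta_1(y)\zeta_2(x)$, where $\zeta_1=1$ on $[Y,3Y]$, $\supp\zeta_1\subset[Y/2,4Y]$ and $|\zeta_1'|\le2/Y$. The claim follows on letting $\zeta_2\uparrow1$ with $\|\nabla\zeta_2\|_\infty\to0$.
\end{proof}

\begin{lemma}\label{l:weighted}
Let $p_n<m\le p$, $2\le r<m$, $r>m-2$, and $\kappa=p(1/r-1/m)$. Then there is a sequence $(b_i)$ with $\|b\|_{\ell^r}\le C\|f\|_r$ such that
\[
y^{1+\kappa}\,\|W^\kappa G(\cdot,y)\|_r\le b_i\qquad\text{for }y\in[2^i,2^{i+1}] .
\]
\end{lemma}

\begin{proof}
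Take $s=r$. Young's inequality gives $(YW)^{\kappa r}(YG)^r\le\big((YW)^p+(Yq)^m\big)F^r$. By Proposition~\ref{p:single} and \eqref{f:FW}, $\int_Y^{3Y}\|W^\kappa G\|_r\,dy\le CY^{-\kappa}\|f\|_r$. Apply Lemma~\ref{l:tail} with $\cN(v)=\|W^\kappa(|\nabla v|^2+|\sqrt Lv|^2+\tau v^2)^{1/2}\|_r$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{t:heat})]
By Proposition~\ref{p:red}, it suffices to prove \eqref{G}, \eqref{H}, and \eqref{S} for $\max(2,p-2)<r<p$. Proposition~\ref{p:single} with $m=r=s=p$ gives \eqref{G}.

\smallskip
\emph{Proof of \eqref{H}.} Take $r=2$, $m=\min(p,3)$ and $s=3/2$, so that $\gamma=4-m<s$. Let $\chi$ be a smooth function with $0\le\chi\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\alpha=\chi(Yq/\Lambda)\nabla u$. Where $G>0$ we have $|\nabla q|/q\le S/G+|\nabla F|/F$. Hence
\begin{align*}
Y^2|\nabla u-\alpha|^2&\le\Lambda^{2-m}(Yq)^mF^2,\\
Y^4|\nabla\alpha|^2&\le CY^4\big(S^2+q^2|\nabla F|^2\big)1_{\{Yq\le2\Lambda\}}\le C\Lambda^2\big(Y^mq^{m-4}S^2+Y^2|\nabla F|^2\big).
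\end{align*}
On $\{G=0\}$ we have $\alpha=\nabla u=0$, and $\nabla\alpha=0$ almost everywhere. So Proposition~\ref{p:single} and Lemma~\ref{l:LP}(i) give \eqref{A} with $2\vartheta=m-2$, and Lemma~\ref{l:approx} gives \eqref{H}.

\smallskip
\emph{A pointwise inequality.} Fix $\beta$ with $p_n-2<\beta<\min(1,p-2)$, and write $G_y=G(\cdot,y)$. By \eqref{f:kato}, $(\tau-\bD)G^\beta\le W^2G^\beta$ in the sense of distributions. Fix $y>0$ and consider, for $z>0$,
\[
\Psi(\cdot,z)=P_zG_y^\beta+\frac12\int_0^\infty\!\int_{|z-z'|}^{z+z'}P_t\big(W^2G_{y+z'}^\beta\big)\,dt\,dz' .
\]
The second term is the Dirichlet Green potential for $\tau-\bD$ on $N$ of a continuous nonnegative function. So either $\Psi\equiv\infty$, or $\Psi$ is continuous and solves $(\tau-\bD)\Psi=W^2G_{y+z}^\beta$. In the latter case $(G_{y+z}^\beta-\Psi)_+$ is subharmonic and tends to $0$ locally uniformly as $z\to0$. It belongs to $L^{2/\beta}(N)$, because $\|G_{y+z}\|_2\le C\|f\|_2/(y+z)$. Its extension by zero is a nonnegative subharmonic function in $L^{2/\beta}(M\times\rr)$, which vanishes by Yau's Liouville theorem \cite{Y}. In both cases $G_{2y}^\beta\le\Psi(\cdot,y)$. By Jensen's inequality,
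\begin{equation}\label{f:point}
(yG_{2y})^2\le Cy^2P_yG_y^2+CE_y^{2/\beta},\qquad E_y:=y^\beta\int_y^\infty\!\int_{|2y-z|}^zP_t\big(W^2G_z^\beta\big)\,dt\,dz .
\end{equation}

\smallskip
\emph{Proof of \eqref{S}.} Integrate \eqref{f:point} against $dy/y$ and take $L^{r/2}$ norms. The first term is controlled by Lemma~\ref{l:LP}(ii). For the second, put $\rho=r/\beta$ and $\Gamma=\{2^jy_0:j\in\zz\}$, where $y_0\in[1,2]$. By Minkowski's inequality in $y_0$ and the inclusion $\ell^1\subset\ell^{2/\beta}$, it is enough to show that
\begin{equation}\label{f:E}
\sum_{y\in\Gamma}\int_ME_y\,w\,d\mu\le C\|f\|_r^\beta\qquad\text{whenever }w\ge0,\ \|w\|_{\rho'}=1 .
\end{equation}
Apply Lemma~\ref{l:weighted} with $m=p$, so that $\kappa=(p-r)/r$. Let $a=\beta\kappa\in(0,1)$. Since $2+\beta\le p$,
\[
(2-a)\rho'=\frac{(2+\beta)r-\beta p}{r-\beta}\le p .
\]
Hence, by Lemma~\ref{l:carl}, $B(t)=\|(tW)^{2-a}P_tw\|_{\rho'}$ has norm at most $C$ in $L^{\rho'}(dt/t)$. For $z\in[2^i,2^{i+1}]$, H\"older's inequality gives
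\[
\int_MW^2G_z^\beta\,P_tw\,d\mu\le\|W^\kappa G_z\|_r^\beta\,\|W^{2-a}P_tw\|_{\rho'}\le2^{-i(\beta+a)}\,b_i^\beta\,t^{a-2}B(t).
\]
Only $y,t\le2^{i+1}$ occur for such $z$. For fixed $y$ and $t$, the set $\{z:|2y-z|<t\}$ has length $2t$. Therefore the left hand side of \eqref{f:E} is at most
\[
C\sum_ib_i^\beta\int_0^{2^{i+1}}\Big(\frac t{2^i}\Big)^aB(t)\,\frac{dt}t\le C\,\|b\|_{\ell^r}^\beta\,\|B\|_{L^{\rho'}(dt/t)}\le C\|f\|_r^\beta .
\]
This proves \eqref{S}, and the theorem follows.
\end{proof}

\section{Gradient estimates and Riesz transforms: averages on balls}\label{s:balls}

Inequality \eqref{f:kato} is not available for small $\beta$. To prove Theorem~\ref{t:local}, we replace the Dirichlet energy by energies which grow almost linearly above a threshold $\Lambda$. The flux of a minimiser then grows only like a small power of its gradient, and the curvature term in the Bochner formula for the flux requires little integrability. We recover $u$ by following the minimal energy as $\Lambda\to\infty$. Second order identities for the flux are used in a different context by Cianchi and Maz'ya \cite{CM}.

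\begin{proof}[Proof (of Theorem~\ref{t:local})]
Let $K=\supp\zeta$, $O=\{\zeta>0\}$ and $\eta=\zeta^{p/(p-2)}$. On $O$ put $V=\vr+|\nabla\eta|^2/\eta^2$. It suffices to prove that
\begin{equation}\label{f:goal}
\int\eta^{p-2}|\nabla u|^p\le C\cK,\qquad\cK:=\int_O\eta^{p-2}V^{p/2},
\end{equation}
because $\cK\le C\int(|\nabla\zeta|^p+\zeta^p\vr^{p/2})$.

\smallskip
\emph{Step 1: the energies.} Fix $\delta\in(0,1)$ such that $b:=2(1+\delta)/(1-\delta)<p$. Choose a smooth function $A:[0,\infty)\to(0,1]$ with $A=1$ on $[0,1]$, $\delta-1\le sA'(s)/A(s)\le0$ for all $s$, and $sA'(s)/A(s)=\delta-1$ for $s\ge2$. For $0<\lambda\le\infty$ set
\[
\Phi_\lambda(g)=\int_0^gtA(t/\lambda)\,dt .
\]
This function is convex in $g$, nondecreasing in $\lambda$, and equal to $g^2/2$ for $g\le\lambda$. Moreover,
\begin{equation}\label{f:Phi}
\begin{gathered}
\Phi_{8\lambda}\le8\Phi_\lambda,\qquad g^2/2-\Phi_\lambda(g)\ge cg^2\quad\text{if }g\ge4\lambda,\\
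\Phi_\lambda(g)-\Phi_{\lambda/8}(g)\ge c\,\Phi_\lambda(g)\quad\text{and}\quad\Phi_\lambda(g)\asymp\lambda^2(g/\lambda)^{1+\delta}\quad\text{if }g\ge\lambda/2 .
\end{gathered}
\end{equation}
The two lower bounds for differences follow by comparing the integrands on $[3g/4,g]$.

For $0<\Lambda\le\infty$, let $\lambda$ be the function $\Lambda/\eta$, and put $J_\Lambda(v)=\int_K\Phi_\lambda(|\nabla v|)$. Let $E(\Lambda)$ be the minimum of $J_\Lambda$ among the functions $v\in W^{1,1+\delta}_{\rm loc}$ which equal $u$ outside $K$. By the direct method and truncation, there is a minimiser $v_\Lambda$ with $|v_\Lambda|\le1$. Since $u$ is harmonic, $E(\infty)=J_\infty(u)$.

We have $E(\Lambda)\uparrow E(\infty)$ as $\Lambda\to\infty$. Indeed, a weak limit point $v$ of the $v_\Lambda$ satisfies $J_{\Lambda_0}(v)\le\lim E(\Lambda)$ for each finite $\Lambda_0$. So $J_\infty(v)\le\lim E(\Lambda)$ by monotone convergence.

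Set $e_j=E(8^j)-E(8^{j-1})$ for $j\in\zz$. Fix $\Lambda=8^j$ and write
\[
v=v_\Lambda,\qquad g=|\nabla v|,\qquad s=g/\lambda,\qquad I=\int_{\{s>1\}}\Phi_\lambda(g),\qquad I'=\int_{\{s>1/2\}}\Phi_\lambda(g).
\]
Use $v$ as a competitor for $J_{8\Lambda}$ and for $J_{\Lambda/8}$. By \eqref{f:Phi},
\begin{equation}\label{f:e}
e_{j+1}\le7I,\qquad I'\le Ce_j .
\end{equation}

\smallskip
\emph{Step 2: the Bochner formula for the flux.} In $O$ the field $X=A(s)\nabla v$ is divergence free. Locally in $O$ this is a nondegenerate equation with smooth coefficients and growth exponent $1+\delta$. Hence $v$ has a locally H\"older continuous gradient \cite{To}, and is smooth in $O$ by Schauder theory.

We have $\nabla X=\mathbf A\,\nabla^2v+\mathbf E$, where $\mathbf A$ is symmetric with eigenvalues in $[\delta A(s),A(s)]$, and $|\mathbf E|\le|X||\nabla\eta|/\eta$. Put $\Sigma=A(s)|\nabla^2v|$. Then $|\nabla X|\le\Sigma+|X|\sqrt V$. Since $\dive X=0$,
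\begin{equation}\label{f:flux}
\dive(\nabla_XX)=\tr(\nabla X\circ\nabla X)+\ric(X,X)\ge c\,\Sigma^2-CV|X|^2 .
\end{equation}

Let $\phi=\phi(s)$ be smooth and nondecreasing, equal to $0$ for $s\le1/2$ and to $1$ for $s\ge1$. For $\e>0$ let $\theta=\min\big(1,(\eta/\e-1)_+\big)$. This function has compact support in $O$, and $|\nabla\theta|\le2\sqrt V$. Multiply \eqref{f:flux} by $w=\theta^2\phi^2\lambda^{-2}$ and integrate by parts. We have
\[
\nabla w=2\theta^2\phi\phi'\lambda^{-3}\nabla g+R,\qquad|R|\le C\theta\phi\,\lambda^{-2}\sqrt V .
\]
Where $\phi'\ne0$ we have $\nabla_XX=g\nabla g$, so the first term contributes a nonpositive amount to $-\langle\nabla w,\nabla_XX\rangle$. Also $|X|\le C\lambda s^\delta$ on $\{s>1/2\}$. After absorbing the term linear in $\Sigma$, we obtain
\begin{equation}\label{f:Sigma}
\int\theta^2\phi^2\lambda^{-2}\Sigma^2\le C\cV,\qquad\cV:=\int_{\{s>1/2\}}s^{2\delta}V .
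\end{equation}

Next, test $\dive X=0$ with $\theta^2\phi^2v$. Since $|v|\le1$,
\[
\int\theta^2\phi^2\langle X,\nabla v\rangle\le\int|X|\,|\nabla(\theta^2\phi^2)|\le C\int_{\{1/2<s<1\}}\theta\phi\,\Sigma+C\int_{\{s>1/2\}}\lambda s^\delta\sqrt V\le C(I'\cV)^{1/2}.
\]
The last step uses \eqref{f:Sigma} and the bound $\lambda^2s^{2\delta}\le C\Phi_\lambda(g)$ on $\{s>1/2\}$. Since $\langle X,\nabla v\rangle\ge\Phi_\lambda(g)$, letting $\e\to0$ gives
\begin{equation}\label{f:I}
I\le C(I'\cV)^{1/2}.
\end{equation}

\smallskip
\emph{Step 3: summation.} Let $\e_1>0$. On $\{s>1/2\}$, Young's inequality gives
\[
s^{2\delta}V\le C\e_1\Phi_\lambda(g)+C_{\e_1}\lambda^{2-b}V^{b/2}\,1_{\{V>\e_1\lambda^2\}} .
\]
Let $R_j=\int_{\{V>\e_1\lambda^2\}}\lambda^{2-b}V^{b/2}$, where $\lambda=8^j/\eta$. Since $b<p$, summing a geometric series under the integral gives $\sum_j8^{j(p-2)}R_j\le C_{\e_1}\cK$. If $\e_1$ is small enough, \eqref{f:e} and \eqref{f:I} yield
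\[
e_{j+1}\le\tfrac12\,8^{2-p}e_j+CR_j .
\]
The sums $\sum_{j\le j_0}8^{j(p-2)}e_j$ are finite, because $\sum_je_j\le E(\infty)$. So we may absorb, and obtain $\sum_j8^{j(p-2)}e_j\le C\cK$. The numbers $d_j=E(\infty)-E(8^j)=\sum_{i>j}e_i$ therefore satisfy
\begin{equation}\label{f:d}
\sum_j8^{j(p-2)}d_j\le C\cK .
\end{equation}
On the other hand, by \eqref{f:Phi},
\begin{equation}\label{f:d2}
d_j\ge J_\infty(u)-J_{8^j}(u)\ge c\int_{\{\eta|\nabla u|>4\cdot8^j\}}|\nabla u|^2 .
\end{equation}
Inserting \eqref{f:d2} in \eqref{f:d} gives \eqref{f:goal}.
\end{proof}

The same minimisers provide the approximations needed in Lemma~\ref{l:approx}.

\begin{lemma}\label{l:localapprox}
In Theorem~\ref{t:local}, assume $\zeta\le1$. Let $\theta$ be smooth, with $0\le\theta\le1$, and supported in the interior of $\{\zeta=1\}$. Put $\cK'=\int_{\supp\zeta}(1+|\nabla\zeta|+|\nabla\theta|+\sqrt\vr)^p$. For each $\Lambda=8^j\ge1$ there is a smooth vector field $\alpha$ on the interior of $\{\zeta=1\}$ such that
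\[
|\alpha|\le\Lambda,\qquad\int\theta^2|\nabla u-\alpha|^2\le C\Lambda^{2-p}\cK',\qquad\int\theta^2|\nabla\alpha|^2\le C\Lambda^2\cK' .
\]
\end{lemma}

\begin{proof}
With the notation of the previous proof, put $\alpha=(1-\phi(s))\nabla v$. On $\{\zeta=1\}$ we have $\lambda=\Lambda$, and so $|\alpha|\le\Lambda$. We split $\{\zeta=1\}$ into three parts.

Where $|\nabla u|>\Lambda$, the integral of $|\nabla u-\alpha|^2$ is at most $Cd_{j-1}$, by \eqref{f:d2}. Where $|\nabla u|\le\Lambda$ and $s>1/2$, it is at most $CI'\le Cd_{j-1}$. On the remaining set $\alpha=\nabla v$, and the energy density is quadratic on the segment joining $\nabla u$ and $\nabla v$. By convexity and minimality, the integral over this set is at most
\[
4\Big(J_\Lambda(u)+J_\Lambda(v)-2J_\Lambda\big(\tfrac{u+v}2\big)\Big)\le4\big(J_\Lambda(u)-J_\Lambda(v)\big)\le4d_j .
\]
Now \eqref{f:d} gives the second assertion.

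Finally, $|\nabla\alpha|\le C\Sigma$ on $\supp\theta$. Multiplying \eqref{f:flux} by $\theta^2$ and integrating, we get
\[
\int\theta^2\Sigma^2\le C\int|X|^2(\theta^2\vr+|\nabla\theta|^2)\le C\Lambda^2\int\big(1+s^{2\delta}1_{\{s>1/2\}}\big)(\theta^2\vr+|\nabla\theta|^2).
\]
By Young's inequality, as in Step 3, this is at most $C\Lambda^2(I'+\cK')\le C\Lambda^2\cK'$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{t:balls})]
By scaling, we may assume that $(R_0,\tau)$ is $(\infty,0)$ or $(1,1)$. We check \eqref{G}, \eqref{H}, and \eqref{S} for $2<r<p$.

Let $Y\le R_0/8$ and $x\in M$, and let $u$ be any solution of $\bD u=\tau u$ on $N$. Put
\[
Q=B_{Y/2}(x)\times[Y,3Y],\qquad Q^*=B_{2Y}(x)\times(Y/2,4Y),\qquad U^2=\fint_{Q^*}u^2 .
\]
Condition $(DU)$ passes to $M\times\rr$, and implies the $L^2$ mean value inequality for nonnegative subharmonic functions \cite[Chapter 15]{Gr}. So $|u|\le CU$ on $Q'=B_Y(x)\times(3Y/4,7Y/2)$.

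The function $u\cos(\sqrt\tau\xi)$ is harmonic on $Q'\times(-2Y,2Y)$, and $\cos(\sqrt\tau\xi)\ge1/2$ there. Rescale the metric so that $Y=1$, and apply Theorem~\ref{t:local} and Lemma~\ref{l:localapprox} with $\theta=1$ on $Q\times[-Y,Y]$. Take the $M$-component of the resulting field, divide it by $\cos(\sqrt\tau\xi)$, and average over $|\xi|\le Y$. Since $\fk(p,R_0)<\infty$, we obtain
\begin{equation}\label{f:RH}
\fint_Q|Y\nabla u|^p\le CU^p
\end{equation}
and a field $\alpha_Q$ on $Q$ with
\[
Y|\alpha_Q|\le C\Lambda U,\qquad\fint_QY^2|\nabla u-\alpha_Q|^2\le C\Lambda^{2-p}U^2,\qquad\fint_QY^4|\nabla\alpha_Q|^2\le C\Lambda^2U^2 .
\]

Let $x$ run through a maximal $Y/4$-separated subset of $M$. By doubling, the sets $Q^*$ have bounded overlap. Take $u=P_yf$. Summing \eqref{f:RH} gives \eqref{G}. Gluing the fields $\alpha_Q$ by a partition of unity on $M$ with gradients at most $C/Y$ gives \eqref{A} with $2\vartheta=p-2$, and hence \eqref{H}. If $\tau=1$, then $\|P_t\|_{a\to a}\le e^{-t}$ for every $a$. So, by the semigroup property, \eqref{G} and \eqref{H} for $Y>1/8$ follow from the case $Y=1/8$.

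To prove \eqref{S}, take $u=\sqrt LP_yf$. Hardy's inequality in $y$ gives
\[
\int_0^\infty y|\nabla P_yf|^2dy\le\int_0^\infty y^3|\nabla u|^2dy .
\]
Let $w\ge0$ with $\|w\|_{(r/2)'}=1$, and let $a=(p/2)'<(r/2)'$. Put $w^*=(\mathcal Mw^a)^{1/a}$, where $\mathcal M$ is the uncentred maximal operator over balls of radius at most $R_0/4$. Then $\|w^*\|_{(r/2)'}\le C$. By H\"older's inequality and \eqref{f:RH}, $\int_Qw\,|Y\nabla u|^2\le C\int_{Q^*}w^*u^2$. Multiply by $Y$, and sum over $x$ and over dyadic $Y\le R_0/8$. We get
\[
\int_Mw\int_0^{R_0/8}y^3|\nabla u|^2\,dy\,d\mu\le C\int_Mw^*\int_0^\infty y\,|\partial_yP_yf|^2\,dy\,d\mu\le C\|f\|_r^2 .
\]
The last step is the Littlewood--Paley--Stein inequality for symmetric contraction semigroups \cite{St,Me}.

If $\tau=1$, the range $y>1/8$ remains. There $\|\nabla u(\cdot,y)\|_r\le Ce^{-y}\|f\|_r$, by \eqref{G}, Lemma~\ref{l:tail}, interpolation with $L^2$, and the semigroup property. Minkowski's inequality disposes of this part. Thus \eqref{S} holds, and Proposition~\ref{p:red} completes the proof.
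\end{proof}

\section{Examples and counterexamples}\label{s:ex}

The second order assertions in the two corollaries use Theorem~\ref{t:CZ}, whose proof does not depend on this section.

\begin{proof}[Proof (of Corollary~\ref{c:sob})]
Let $p_n<p<\nu$ and $\vr_1=(\vr-K\tau)_+$. The weak type hypothesis gives $\int_{\{\vr_1>1/t\}}\vr_1^{p/2}\le Ct^{(\nu-p)/2}$. Hence
\[
e^{-tL}\vr^{p/2}\le C\big((K\tau)^{p/2}e^{-\tau t}+t^{-p/2}+t^{-\nu/2}\,t^{(\nu-p)/2}\big)\le Ct^{-p/2},
\]
and Theorems~\ref{t:heat} and~\ref{t:CZ} apply. If the injectivity radius is at least $i>0$, all balls of radius $i/2$ satisfy a Euclidean type isoperimetric inequality with a constant depending only on $n$ \cite{Cr}. The resulting Faber--Krahn inequalities give $h_t\le Ct^{-n/2}$ for $t\le1$ \cite[Chapter 15]{Gr}. This proves the last assertion.
\end{proof}

\begin{proof}[Proof (of Corollary~\ref{c:min})]
The Sobolev inequality of Michael and Simon \cite{MS} gives $\mu(B_R(x))\ge cR^n$ and $h_t\le Ct^{-n/2}$. So $(DU)$ holds at all scales. The Gauss equation gives $\vr\le|\mathrm{II}|^2$, where $\mathrm{II}$ is the second fundamental form. Schoen, Simon and Yau \cite{SSY} proved that $\int|\mathrm{II}|^p\zeta^p\le C\int|\nabla\zeta|^p$ for nonnegative cut-off functions $\zeta$ and $4\le p<4+\sqrt{8/n}$. Hence $\fk(p,\infty)<\infty$ for these $p$. Apply Theorem~\ref{t:balls}, Remark~\ref{r:compare} and Theorem~\ref{t:CZ}.
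\end{proof}

\begin{proposition}\label{p:sharp}
Let $3\le m\le n$, $M=(\rr^m\sharp\rr^m)\times\mathbb T^{n-m}$ and $\tau=0$. Then the hypotheses of Theorems~\ref{t:heat} and~\ref{t:balls} hold with $p=m$. However, ${\rm R}(m)$ fails, and ${\rm GE}(r)$ fails for every $r>m$. If $m=4$, then ${\rm CZ}(2)$ fails.
\end{proposition}

\begin{proof}
The manifold $\rr^m\sharp\rr^m$ has Euclidean volume growth and satisfies the Euclidean Sobolev inequality \cite{CD}. So $M$ satisfies $(DU)$ at all scales. Since $\vr$ is bounded with compact support, $\fk(m,\infty)$ is finite, and so is $\fm(m,0)$.

For the negative statements, consider functions which do not depend on the torus variable. The failure of ${\rm R}(m)$ is proved in \cite{CCH}. Let $h$ be a bounded harmonic function with different limits at the two ends, so that $|\nabla h|=O(|x|^{1-m})$. Let $\chi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and let $R\to\infty$. The functions $v=h\,\chi(|x|/R)$ satisfy $\|\nabla v\|_r\ge c$ and $\|v\|_r\|\Delta v\|_r\le CR^{2m/r-2}$, which tends to $0$ if $r>m$. If $m=4$, the functions $v=h\,\chi(\log|x|/\log R)$ satisfy $\|\nabla^2v\|_2\ge c$ and $\|\Delta v\|_2^2\le C/\log R$.
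\end{proof}

Shrinking these manifolds shows that the same exponents are sharp for the local inequalities, when the constants are required to depend only on the bounds in the hypotheses.

\section{Calder\'on--Zygmund inequalities}\label{s:CZ}

The case $r=2$ of Theorem~\ref{t:CZ} follows from Lemma~\ref{l:weighted}. To pass to $r<2$ we use the obstacle method of \cite{OSS,CJLL}, which was applied to second order Gaussian Riesz transforms in \cite{CCLZ}.

\begin{proof}[Proof (of Theorem~\ref{t:CZ})]
Since $p>4$, we can choose $m\in(3,4)$ with $\kappa=p(1/2-1/m)>1$. Let $v\in C_c^\infty(M)$ and $f=Lv$. By \eqref{f:repr} and the Cauchy--Schwarz inequality,
\[
W^2|\nabla v|^2\le\Big(\int_0^\infty(yW)(yG)\,\frac{dy}y\Big)^2\le C\int_0^\infty\big(1+(yW)^{2\kappa}\big)(yG)^2\,\frac{dy}y .
\]
Integrate over $M$. The spectral theorem and Lemma~\ref{l:weighted} with $r=2$ give $\|W\nabla v\|_2\le C\|f\|_2$. The integrated Bochner formula then yields
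\[
\|\nabla^2v\|_2^2\le\|\Delta v\|_2^2+\|W\nabla v\|_2^2\le C\|Lv\|_2^2 .
\]

Let $L_\e=L+\e$, where $\e>0$. By essential self-adjointness, $T=\nabla^2L_\e^{-1}$ is bounded on $L^2$, uniformly in $\e$. We show that it is of weak type $(1,1)$. Given a real $f\in L^1\cap L^2$ and $\lambda>0$, let $w$ minimise
\[
\tfrac12\|L_\e^{1/2}w\|_2^2+\lambda\|w\|_1-\int_Mfw
\]
over $W^{1,2}\cap L^1$. The Euler--Lagrange conditions say that $g=f-L_\e w$ satisfies $|g|\le\lambda$, and that $g=\lambda\operatorname{sign}w$ on $\Omega=\{w\ne0\}$. In particular $w\in W^{2,2}_{\rm loc}$. So $\nabla^2w=0$ and $g=f$ almost everywhere outside $\Omega$.

Test the equation with $\max(-1,\min(1,w/t))$ and let $t\to0$. This gives $\lambda\mu(\Omega)\le\int_\Omega|f|$. Consequently $\|g\|_1\le\|f\|_1$ and $\|g\|_2^2\le\lambda\|f\|_1$. Since $w=L_\e^{-1}(f-g)$, we have $Tf=Tg$ almost everywhere outside $\Omega$. Therefore
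\[
\mu\{|Tf|>\lambda\}\le\mu(\Omega)+C\lambda^{-2}\|g\|_2^2\le C\lambda^{-1}\|f\|_1 .
\]
The Marcinkiewicz theorem gives $\|\nabla^2v\|_r\le C\|L_\e v\|_r$ for $1<r\le2$. Let $\e\to0$.
\end{proof}

\begin{remark}
Suppose in addition that $M$ has spectral gap. Then $e^{t\Delta}$ decays exponentially on $L^r$, $1<r\leq 2$, by interpolation, so $\|v\|_r\le C\|\Delta v\|_r$. The gradient estimate holds in this range on every complete manifold. Hence Theorem~\ref{t:CZ} gives $\|v\|_{W^{2,r}}\le C\|\Delta v\|_r$ for $1<r\le2$. This is the strong estimate proved in \cite{MMPV} under a pointwise lower Ricci bound, whose validity under integral bounds was left open there.
\end{remark}

\end{document}
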